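\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{Homotopic curve shortening by straightening in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\So}{\mathbb S^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\infl}{\imath}
\DeclareMathOperator{\HCS}{HCS}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{repcross}{Theorem \ref{thm_cross}}
\newtheorem*{repinfl}{Theorem \ref{thm_infl}}

\begin{document}
\maketitle

\begin{abstract}
\emph{Homotopic curve shortening} (HCS) is a discrete evolution of closed
curves among point obstacles in the plane. Avvakumov and Nivasch, who
introduced it, proved that it increases neither the self-intersection number
of a curve nor the intersection number of two curves. They also proved that it
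does not increase the number of inflection edges of a weakly simple curve.

We give a short proof of both theorems, for arbitrary finite obstacle sets.
It uses one operation: choose a convex set, and replace every arc inside it by
its chord. This operation increases none of the three numbers. The first half
of an HCS step consists of such operations, and the second half is a limit of
them. For the latter, we minimize the variation of the curve in one direction
at a time and apply Cauchy's formula for length.
\end{abstract}

\section{Introduction}

Throughout, \emph{curves} are piecewise-linear maps $\So\to\R^2$, and
\emph{paths} are piecewise-linear maps $[0,1]\to\R^2$. The injective ones are
\emph{simple}. We write $|\gamma|$ for the length of $\gamma$. Monotone changes
of parameter are disregarded, and limits are taken in the Fr\'echet distance.
Thus $\gamma_n\to\gamma$ means that the $\gamma_n$ can be parametrized so as to
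converge uniformly to $\gamma$.

\subsection{Shortest homotopic curves}

Fix a finite set $P\subset\R^2$ of \emph{obstacles}. Let $\alpha$ be a curve
that misses $P$, or a path that meets $P$ exactly at its two ends. We call
$\sigma$ \emph{homotopic} to $\alpha$ if $\alpha$ can be deformed continuously
into $\sigma$, with the ends of a path held fixed, so that no point other than
these ends touches $P$ before the final moment. A contractible curve can be
deformed to a point. In all other cases exactly one such $\sigma$ is shortest,
and we denote it by $\alpha^*$.

The usual way to find $\alpha^*$ is to cut the plane into simple regions, list
the cuts crossed by $\alpha$, and cancel immediate repetitions. Hershberger and
Snoeyink~\cite{hs94} cut along a triangulation, and Cabello et
al.~\cite{clms04} cut along vertical rays.

\subsection{Curve shortening and intersections}

Avvakumov and Nivasch~\cite{an20} defined \emph{homotopic curve shortening}
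(HCS) in order to extend convex-layer peeling to arbitrary closed curves. Their
experiments suggest that for dense obstacle sets it approximates the affine
curve-shortening flow; for the convex case see~\cite{cs20,ehn20}. Their main
theorem is that HCS, like the flow, never increases the number of
intersections. HCS produces curves that overlap along whole segments, so
intersections have to be counted after an optimal small perturbation.

The only earlier proofs we know of are the two in~\cite{an20}. Both begin by
``snapping'' the perturbed curve to a normal form, a step justified by a parity
argument. The first proof then slides the curve along the edges of a
triangulation. It pairs each new intersection with a lost one by an exchange
argument, which in turn needs a lemma on curves that wind twice. The second
proof releases vertices one at a time, keeps track of nested spirals around the
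obstacles, and checks cases. A further case analysis gives their theorem on
inflection edges.

\paragraph{Related work.}
Freedman, Hass and Scott~\cite{fhs82} showed that shortest primitive closed
geodesics on a smooth surface intersect minimally; see also
Neumann-Coto~\cite{nc01}. The \emph{disc flow} of Hass and
Scott~\cite{hass94} shortens curves on a surface by straightening them in one
small convex disk after another, and creates no intersections. The same device
is used by de Graaf and Schrijver~\cite{gs97} and by Chang and de
Mesmay~\cite{cm20}. Among point obstacles, Efrat, Kobourov and
Lubiw~\cite{ekl06} apply vertical shortcuts to non-crossing paths, keeping them
non-crossing, until every leftward or rightward extremum rests on an obstacle.

\subsection{Our Contribution}

We derive the theorems on intersections and on inflection edges from a single
operation, \emph{straightening} in a convex set. There are three steps.
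\begin{enumerate}
\item Straightening increases neither intersection numbers nor the number of
inflection edges. We prove this once for all curves, however degenerate, and
after that no perturbation is ever mentioned.
\item The shortcuts that HCS takes around the obstacles are straightenings in
small disks.
\item Straightenings that stay away from the obstacles bring a curve
arbitrarily close to its shortest homotopic form. In any one direction it is
easy to make the variation of the curve nearly minimal. No later straightening
spoils this, so the directions can be treated in turn, and length is an
integral of these variations.
\end{enumerate}
This replaces the snapping lemma, the exchange argument, the two windings
lemma, the spirals and the case analyses. We use no result of~\cite{an20}.

The operation, and the reason it creates no crossings between generic curves,
are those of Hass and Scott~\cite{hass94}. Our treatment of a single direction
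is a variant of the vertical shortcuts of~\cite{ekl06}, and
Observation~\ref{obs_turn} plays the role of a similar lemma on turns
in~\cite{an20}. Our contribution is to apply straightening directly to
degenerate curves and to inflections, and to combine the directions through
Cauchy's formula.

\paragraph{Organization of This Paper.}
Section~\ref{sec_HCS} recalls the definition of HCS, and
Section~\ref{sec_properties} states the two theorems. They are proved in
Section~\ref{sec_proofs}. Appendix~\ref{app_rays} proves the standard facts on
homotopic curves that we use.

\section{Homotopic curve shortening}\label{sec_HCS}

A \emph{$P$-curve} is a curve whose edges join points of $P$. We regard every
visit to an obstacle as a vertex. The visit is \emph{nailed} if the curve passes
straight through, with angle $\pi$. One step of HCS turns a $P$-curve $\gamma$
into the $P$-curve $\HCS_P(\gamma)$ as follows~\cite{an20}.
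\begin{enumerate}
\item \emph{Splitting.} Cut $\gamma$ into paths at its nailed visits. If there
are none, keep it as one closed curve.
\item \emph{Shortcutting.} Take disks of a common, sufficiently small radius
centered at the obstacles. At each visit that is not nailed, replace the
passage through the disk by the segment from its entry point to its exit point.
\item \emph{Shortening.} Replace each resulting path or closed curve $\alpha$
by $\alpha^*$, and join the paths up again. A contractible closed curve
collapses to a point.
\end{enumerate}

\section{Properties of homotopic curve shortening}\label{sec_properties}

An intersection is \emph{transversal} if its two branches are locally straight
and not parallel. Intersections are counted as pairs of parameter values. If
all self-intersections of $\gamma$ are transversal, then $\gamma$ is
\emph{self-transversal} and $\chi(\gamma)$ is their number. For any other
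curve, $\chi(\gamma)$ is the least $k$ such that $\gamma$ is a limit of
self-transversal curves with at most $k$ self-intersections. The intersection
number $\chi(\gamma,\delta)$ of two curves is defined in the same way, using
pairs of curves that are transversal to each other. We call $\gamma$
\emph{self-disjoinable}, or weakly simple, if $\chi(\gamma)=0$, and we call
$\gamma,\delta$ \emph{disjoinable} if $\chi(\gamma,\delta)=0$.

\begin{theorem}[{\cite[Theorem 6]{an20}}]\label{thm_cross}
For all $P$-curves $\gamma,\delta$, the curves $\gamma'=\HCS_P(\gamma)$ and
$\delta'=\HCS_P(\delta)$ satisfy $\chi(\gamma')\le\chi(\gamma)$ and
$\chi(\gamma',\delta')\le\chi(\gamma,\delta)$.
\end{theorem}

In particular, HCS preserves self-disjoinability and disjoinability.

List the left and right turns of a simple curve $\gamma$ in cyclic order,
ignoring vertices where it goes straight. The number of changes between left
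and right is the number of \emph{inflection edges}, denoted $\infl(\gamma)$. If
$\gamma$ is self-disjoinable but not simple, then $\infl(\gamma)$ is the least
$k$ such that $\gamma$ is a limit of simple curves with at most $k$ inflection
edges.

\begin{theorem}[{\cite[Theorem 9]{an20}}]\label{thm_infl}
Every self-disjoinable $P$-curve $\gamma$ satisfies
$\infl(\HCS_P(\gamma))\le\infl(\gamma)$.
\end{theorem}

\section{Proofs}\label{sec_proofs}

We first examine how $\chi$ and $\infl$ behave under limits and under
straightening. This part involves no obstacles. We then show that straightening
can imitate the shortening substep. That part involves neither $\chi$ nor
$\infl$.

\subsection{Turns and limits}

\begin{observation}\label{obs_turn}
Suppose a simple path from $a$ to $c$ lies, apart from its ends, strictly to the
left of the directed line $ac$. Then it has a right turn. The same holds with
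left and right exchanged.
\end{observation}

\begin{proof}
The path and the segment $ca$ form a clockwise simple polygon. Such a polygon
turns right at every vertex of its convex hull, and one of these vertices is off
the line $ac$.
\end{proof}

\begin{observation}\label{obs_limit}
Let $\gamma_n\to\gamma$ and $\delta_n\to\delta$. Then
$\chi(\gamma)\le\liminf\chi(\gamma_n)$ and
$\chi(\gamma,\delta)\le\liminf\chi(\gamma_n,\delta_n)$. If the $\gamma_n$ are
self-disjoinable, then so is $\gamma$, and
$\infl(\gamma)\le\liminf\infl(\gamma_n)$.
\end{observation}

\begin{proof}
For numbers defined by limits this is a diagonal argument. So it suffices to
check that, where the numbers are defined by direct counting, a small
perturbation cannot lower the count. Transversal intersections survive small
perturbations. If $\gamma$ is simple, cut off each of its corners by a nearby
line. Every simple curve close enough to $\gamma$ makes an excursion beyond this
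line, with nearly the same ends as the excursion of $\gamma$. By
Observation~\ref{obs_turn} it turns there in the same direction as $\gamma$.
Hence the turns of $\gamma$ form a subsequence of its turns.
\end{proof}

\subsection{Straightening}

Let $D$ be an open convex set that does not contain all of $\gamma$. Then
$\gamma^{-1}(D)$ consists of finitely many open intervals. The restrictions of
$\gamma$ to their closures are the \emph{arcs} of $\gamma$ in $D$. To
\emph{straighten} $\gamma$ in $D$ is to replace each arc by its \emph{chord},
the segment joining its ends, traversed at constant speed. We denote the result
by $\gamma^D$.

\begin{lemma}\label{lemma_straighten}
Let $D$ be an open convex set that contains neither of the curves
$\gamma,\delta$. Then $\chi(\gamma^D)\le\chi(\gamma)$ and
$\chi(\gamma^D,\delta^D)\le\chi(\gamma,\delta)$. If $\gamma$ is
self-disjoinable, then $\infl(\gamma^D)\le\infl(\gamma)$.
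\end{lemma}

\begin{proof}
\emph{The generic case.} Suppose that the intersections being counted are
transversal, that $D$ is bounded and strictly convex, and that $\partial D$
contains no vertex and none of these intersections. Two chords meet only if
their ends alternate along $\partial D$. In that case they cross once,
transversally, and the two arcs they replace also meet. Nothing changes outside
$D$. This proves both inequalities for $\chi$.

If $\gamma$ is simple, then $\gamma^D$ is therefore simple too. Consider an arc
from $a$ to $b$. Its turns are replaced by at most two turns, at $a$ and at $b$.
Suppose $\gamma^D$ turns right at $a$. Then the arc starts out to the left of
the directed line $ab$. It first returns to this line at a point $c\ne a$ of the
segment $ab$, so its first excursion from the line has a right turn, by
Observation~\ref{obs_turn}. The same holds for a left turn. Symmetrically, a turn
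at $b$ is matched by a turn of the same direction in the last excursion. (The
two excursions may coincide, and then the turns at $a$ and $b$ agree.) So the new
sequence of turns arises from the old one by deleting and repeating entries, and
$\infl(\gamma^D)\le\infl(\gamma)$.

\emph{The general case.} Take self-transversal curves $\gamma_n$ with
$\chi(\gamma_n)\le\chi(\gamma)$ that converge uniformly to $\gamma$. Take bounded,
strictly convex open sets $D_n$ with $\overline{D_n}\subset D$, such that each
compact subset of $D$ lies in $D_n$ for all large $n$. After passing to a
subsequence of the $\gamma_n$, we may assume that
\begin{equation}\label{eq_inside}
\gamma_n(t)\in D_n\quad\Longrightarrow\quad\gamma(t)\in D .
\end{equation}
After shrinking each $D_n$ very slightly, we may also assume that
$\gamma_n,D_n$ fall under the generic case. By Observation~\ref{obs_limit}, it
suffices to show that $\gamma_n^{D_n}\to\gamma^D$.

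By~\eqref{eq_inside}, neither straightening changes anything at parameters
outside $\gamma^{-1}(D)$. Let $(s,t)$ be a component of $\gamma^{-1}(D)$. Each
compact subinterval of it is mapped by $\gamma_n$ into $D_n$ for large $n$. Hence
$\gamma_n^{-1}(D_n)$ has a component $(s_n,t_n)\subset(s,t)$ with $s_n\to s$ and
$t_n\to t$, and its chord tends to the chord $\gamma(s)\gamma(t)$. On $[s,s_n]$
the curve $\gamma_n^{D_n}$ stays in the convex hull of $\gamma_n([s,s_n])$, which
shrinks to $\gamma(s)$. The interval $[t_n,t]$ is symmetric. This proves the
convergence.

For the other two inequalities, start instead from transversal pairs
$\gamma_n,\delta_n$ that realize $\chi(\gamma,\delta)$, using the same $D_n$ for
both curves, or from simple curves $\gamma_n$ that realize $\infl(\gamma)$.
\end{proof}

\subsection{Ray sequences}

A \emph{piece} is a path that meets $P$ exactly at its two ends, or a
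non-contractible curve in $\R^2\setminus P$. Given a unit vector $u$, the
\emph{walls} are the lines through the obstacles perpendicular to $u$. We call
$u$ \emph{generic} for a piece $\alpha$ if each wall contains only one obstacle,
and contains no vertex of $\alpha$ except possibly its ends. All but finitely many
$u$ are generic.

For generic $u$, each wall consists of an obstacle and two open \emph{rays}. The
walls cut the plane into open \emph{strips}, two of which are half-planes. Let
$e_1,\ldots,e_m$ be the rays crossed by $\alpha$, in order. We call $\alpha$
\emph{reduced} if no two consecutive rays are equal. For a closed curve, ``in
order'' and ``consecutive'' are meant cyclically. The following description of
the homotopy class is standard~\cite{clms04,hs94}, and we prove it in
Appendix~\ref{app_rays}.

\begin{lemma}\label{lemma_rays}
Let $\alpha$ be a reduced piece with rays $e_1,\ldots,e_m$.
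\begin{enumerate}
\item[(a)] Every curve or path homotopic to $\alpha$ passes, in order, through
some points $y_1,\ldots,y_m$ with $y_i\in\overline{e_i}$.
\item[(b)] For any points $y_i\in\overline{e_i}$, the polygon with vertices
$y_1,\ldots,y_m$ is homotopic to $\alpha$. (It is closed if $\alpha$ is closed.
Otherwise it starts at $\alpha(0)$ and ends at $\alpha(1)$.)
\end{enumerate}
\end{lemma}

\subsection{Shortening by straightening}

Consider a finite family of pieces. A \emph{move} straightens all of them in one
open convex set $D$ whose closure misses $P$. No piece can lie entirely in such a
set. An arc can be deformed to its chord within $\overline D$, so a move turns
each piece $\alpha$ into a homotopic piece and leaves $\alpha^*$ unchanged.

The \emph{variation} of $\alpha$ in direction $u$ is
$V_u(\alpha)=\sum|\langle q-p,u\rangle|$, where the sum is over the edges $pq$ of
$\alpha$. By the triangle inequality, \emph{a move increases neither the length
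of a piece nor its variation in any direction}.

\begin{lemma}\label{lemma_one}
Let $u$ be generic for a piece $\alpha$, and let $\eps>0$. Then finitely many
moves turn $\alpha$ into a reduced piece $\beta$ with
$V_u(\beta)\le V_u(\alpha^*)+\eps$.
\end{lemma}

\begin{proof}
Suppose $\alpha$ crosses a ray $e$ twice in succession. The subpath between the
two crossings lies in $S\cup e$ for some strip $S$. This set is convex and misses
$P$, so the convex hull of the subpath misses $P$. Straighten in the
$r$-neighborhood $D$ of this hull, where $r$ is small and is chosen so that
$\partial D$ avoids the points where $\alpha$ crosses the walls. Then $u$ remains
generic. A chord crosses a wall at most once, and only if its arc does, whereas
one arc crossed $e$ at least twice. So the number of crossings with the walls
drops. After finitely many such moves $\alpha$ is reduced.

Now cut $\alpha$ at its crossings with the walls. Each part runs through one
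strip, between two points $y,z$ of its boundary. For a small $r>0$ and for each
strip, straighten in the set of points of that strip at distance more than $r$
from the walls. The crossings do not change. A part that traverses its strip now
has variation $|\langle z-y,u\rangle|$, and a part that returns to the wall it
came from has variation $2r$. By Lemma~\ref{lemma_rays}(a), $\alpha^*$ visits the
same walls in the same order, so the sum of the numbers $|\langle z-y,u\rangle|$
is at most $V_u(\alpha^*)$. It remains to take $r$ small enough.
\end{proof}

\begin{lemma}\label{lemma_all}
Given a finite family of pieces, finitely many moves suffice to bring all its
members $\alpha$ simultaneously as close as we wish to the corresponding
$\alpha^*$.
\end{lemma}

\begin{proof}
Fix a piece $\alpha$ and a large integer $N$. For $j=1,\ldots,N$ in turn, pick a
unit vector $u_j$ that is generic for the current piece and has argument in
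$[(j-1)\pi/N,\,j\pi/N]$, and apply Lemma~\ref{lemma_one} with $\eps=1/N$. Later
moves increase no variation, so the final piece $\beta$ satisfies
$V_{u_j}(\beta)\le V_{u_j}(\alpha^*)+1/N$ for all $j$.

For any unit vector $v$, the number $\frac\pi N\sum_j|\langle v,u_j\rangle|$ is a
Riemann sum for $\int_0^\pi|\cos(\theta-\arg v)|\,d\theta=2$, with error at most
$\pi^2/N$. Summing over edges, as in Cauchy's formula, gives
\[
\Bigl(2-\frac{\pi^2}{N}\Bigr)|\beta|
\;\le\;\frac\pi N\sum_{j=1}^N V_{u_j}(\beta)
\;\le\;\Bigl(2+\frac{\pi^2}{N}\Bigr)|\alpha^*|+\frac\pi N .
\]
Moves increase no length, so we can treat the pieces one after another. Thus for
each $N$ there is a finite sequence of moves that turns each piece $\alpha$ into a
piece $\alpha_N$, with $\limsup|\alpha_N|\le|\alpha^*|$.

It remains to deduce closeness. By Lemma~\ref{lemma_one}, $\alpha$ is homotopic to
a reduced piece, with rays $e_1,\ldots,e_m$, say. By Lemma~\ref{lemma_rays}(a),
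$\alpha_N$ passes in order through points $y_i^N\in\overline{e_i}$. These points
lie in the convex hull of $\alpha$, so along a subsequence, which we take common to
all the pieces, they converge to points $y_i\in\overline{e_i}$. The polygon
$\sigma$ through the $y_i$ is homotopic to $\alpha$ by Lemma~\ref{lemma_rays}(b).
Hence
\[
|\alpha^*|\le|\sigma|\le\liminf|\alpha_N|\le\limsup|\alpha_N|\le|\alpha^*| .
\]
It follows that $\sigma=\alpha^*$. It also follows that each of the subpaths into
which the $y_i^N$ cut $\alpha_N$ exceeds the length of its chord by $o(1)$.
Parametrized at constant speed, these subpaths therefore converge uniformly to the
edges of $\sigma$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm_cross} and~\ref{thm_infl}}

\begin{repcross}
For all $P$-curves $\gamma,\delta$, the curves $\gamma'=\HCS_P(\gamma)$ and
$\delta'=\HCS_P(\delta)$ satisfy $\chi(\gamma')\le\chi(\gamma)$ and
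$\chi(\gamma',\delta')\le\chi(\gamma,\delta)$.
\end{repcross}

\begin{proof}
The first inequality concerns $\gamma$ alone, and for it we may take
$\delta=\gamma$. A single point can be perturbed to a small triangle that avoids
any given curve, so we may assume that neither $\gamma'$ nor $\delta'$ is a point.

Straighten $\gamma$ and $\delta$ in the small open disks around the obstacles, one
disk after another. A nailed visit is a diameter, so it does not change. Every
other visit is replaced by its shortcut. This is exactly the shortcutting substep.

Cut at their nailed visits, the resulting curves form a finite family of pieces.
Replacing each piece $\alpha$ by $\alpha^*$ gives $\gamma'$ and $\delta'$. A move
does not touch the nailed visits, so it is a straightening of the two whole curves.
By Lemma~\ref{lemma_all}, there are therefore curves $\gamma_n\to\gamma'$ and
$\delta_n\to\delta'$ such that each pair $\gamma_n,\delta_n$ arises from
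$\gamma,\delta$ by finitely many simultaneous straightenings.
Lemma~\ref{lemma_straighten} gives $\chi(\gamma_n)\le\chi(\gamma)$ and
$\chi(\gamma_n,\delta_n)\le\chi(\gamma,\delta)$, and Observation~\ref{obs_limit}
finishes the proof.
\end{proof}

\begin{repinfl}
Every self-disjoinable $P$-curve $\gamma$ satisfies
$\infl(\HCS_P(\gamma))\le\infl(\gamma)$.
\end{repinfl}

\begin{proof}
A point has $\infl=0$. If $\HCS_P(\gamma)$ is not a point, take the curves
$\gamma_n$ of the previous proof. By Lemma~\ref{lemma_straighten} they are
self-disjoinable and satisfy $\infl(\gamma_n)\le\infl(\gamma)$. Now apply
Observation~\ref{obs_limit}.
\end{proof}

\section{Discussion}

The proof uses only two properties of $\chi$ and $\infl$: they are lower
semicontinuous, and straightening does not increase them. Any other quantity with
these properties, attached to one curve or to several, is likewise monotone under
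HCS as long as no curve collapses to a point.

Avvakumov and Nivasch ask whether HCS keeps its properties on other surfaces. Our
proof of Lemma~\ref{lemma_all} relies on global linear coordinates, so it does not
answer that question. Nor does it bear on their conjectures relating HCS to the
affine curve-shortening flow.

\appendix

\section{Ray sequences and shortest homotopic curves}\label{app_rays}

The facts in this appendix are known. We prove them to keep the paper
self-contained.

\begin{proof}[Proof of Lemma~\ref{lemma_rays}]
(a) Let $\sigma$ be homotopic to $\alpha$. The conclusion passes to uniform limits,
so we may assume that the homotopy avoids $P$ even at its final moment, apart from
the ends of a path. Lift it to the universal cover of $\R^2\setminus P$. The lifted
strips and the lifted rays are the vertices and the edges of a tree. Since $\alpha$
is reduced, its lift $\tilde\alpha$ never backtracks in this tree. Hence each
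lifted ray $\tilde e_i$ that it crosses separates the earlier ones from the later
ones.

Suppose $\alpha$ is closed, with period $1$, so that the $\tilde e_i$ are indexed by
$i\in\Z$. By periodicity, $\tilde\sigma(t)$ stays within bounded distance of
$\tilde\alpha(t)$ in the tree. So $\tilde\sigma$ crosses every $\tilde e_i$. The
first times $t_i$ at which it meets $\tilde e_i$ are increasing and satisfy
$t_{i+m}=t_i+1$, as required.

Suppose $\alpha$ is a path. Delete from its sequence the initial run of rays issuing
from $\alpha(0)$, and then the final run of rays issuing from $\alpha(1)$. The path
$\sigma$ meets their closures at its ends. If anything remains, let it be
$e_k,\ldots,e_l$. Since $\alpha(0)\notin\overline{e_k}$, a short initial part of the
path stays off $e_k$ throughout the homotopy. So $\tilde\sigma$ starts on the same
side of $\tilde e_k$ as $\tilde\alpha$. Likewise it ends on the same side of
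$\tilde e_l$ as $\tilde\alpha$. Hence it meets $\tilde e_k,\ldots,\tilde e_l$ in
order.

(b) Parametrize the polygon $\sigma$ so that it is at $y_i$ when $\alpha$ crosses
$e_i$. Whenever $\alpha(t)$ lies in a strip or a ray, $\sigma(t)$ lies in its
closure. For $s<1$ the point $(1-s)\alpha(t)+s\sigma(t)$ then lies in that same
strip or ray, so it is not an obstacle.
\end{proof}

\paragraph{Existence and uniqueness of $\alpha^*$.}
The first paragraph of the proof of Lemma~\ref{lemma_one}, which makes no use of
$\alpha^*$, allows us to assume that $\alpha$ is reduced. By
Lemma~\ref{lemma_rays}, it then suffices to minimize length over the polygons with
vertices $y_i\in\overline{e_i}$.

Suppose $y_i$ is on the same wall as a neighboring vertex, and let $p$ be the
obstacle on that wall. The neighbor is on the opposite closed ray, so sliding $y_i$
toward $p$ shortens one edge at unit speed. It lengthens the other edge more slowly,
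if at all. So we must take $y_i=p$. A closed curve has such vertices, because it has
to turn back. These fixed vertices, together with the ends of a path, cut the polygon
into graphs of functions over fixed intervals of the $u$-axis. The length of each
graph is a strictly convex function of the heights of its inner vertices, and it
tends to infinity with them. It therefore has exactly one minimizer on the product of
the closed rays.

\end{document}
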